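\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ra}{\mathrm{ra}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\lmod}[1]{#1\text{-}\mathsf{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
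\DeclareMathOperator{\Rex}{Rex}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Rep}{Rep}

\title[The adjoint of the action functor]{The adjoint of the action functor over an arbitrary tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\C$ be a tensor category acting on a non-zero finite abelian category $\M$. The action functor $\rho:\C\to\Rex(\M)$ has a right adjoint with values in ind-objects, namely $\rho^{\ra}(F)=\int_{M\in\M}\iHom(M,F(M))$. For finite $\C$, Shimizu proved that $\rho^{\ra}$ is exact and faithful if $\M$ is exact and indecomposable. We drop the finiteness of $\C$ and characterize each of the two properties. (1) The functor $\rho^{\ra}$ is exact if and only if $\M$ is exact, and this can be detected on a single morphism of $\C$. (2) It is faithful if and only if $\M$ is simple. A simple module category is Frobenius, and its dual is a tensor category. (3) Simple module categories are exact under a subexponential growth condition. This extends a theorem of Coulembier, Stroi\'nski and Zorman beyond finite tensor categories. (4) The growth condition cannot be omitted. Over $\mathbb{C}$, every non-semisimple self-injective algebra gives a simple non-exact module category over $\Rep(\mathrm{SL}_2)$, and also an indecomposable exact module category over another tensor category.
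\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a tensor category over an algebraically closed field $k$, and let $\M$ be a finite left $\C$-module category. The action is encoded by the functor
\[
 \rho:\C\to\Rex(\M),\qquad \rho(X)(M)=X\otimes M,
\]
to the category of $k$-linear right exact endofunctors of $\M$. For finite $\C$, Shimizu \cite[Theorem 3.4]{Shi20} identified a right adjoint of $\rho$ with the end
\begin{equation}\label{eq:end}
 \rho^{\ra}(F)=\int_{M\in\M}\iHom(M,F(M)).
\end{equation}
He proved that $\rho^{\ra}$ is exact if $\M$ is exact, and faithful if $\M$ is moreover indecomposable. The second statement relies on a result of Etingof and Gelaki \cite[Proposition 2.6]{EG17}. His results on the adjoint algebra $A_\M=\rho^{\ra}(\id_\M)$, on class functions and on Hochschild cohomology are derived from this theorem.

The proofs use a projective generator of $\C$. Recent work on adjoint algebras \cite{SY26} and on non-exact module categories \cite{CSZ25,CH26} also takes place over finite tensor categories. This excludes, for instance, the actions that come from infinite-dimensional Hopf algebras. Formula \eqref{eq:end}, however, defines a functor to the ind-completion $\Ind(\C)$ for every tensor category $\C$. We determine when it is exact and when it is faithful.

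We call $\M$ \emph{exact} if all functors $\iHom(M,-):\M\to\Ind(\C)$ are exact. For finite $\C$, this is the notion of \cite{EO04a}. We call $\M\ne0$ \emph{simple} if $0$ and $\M$ are the only full subcategories closed under finite direct sums, subquotients and the action. We call $\M$ \emph{Frobenius} if its projective and injective objects coincide.

\begin{theorem}\label{thm:main}
Let $\C$ be any tensor category, and let $\M$ be a non-zero finite left $\C$-module category.
\begin{itemize}
\item[(a)] The functor $\rho^{\ra}$ is exact if and only if $\M$ is exact. This happens precisely when $\rho(f)$ factors through a projective object of $\Rex(\M)$ for some non-zero morphism $f$ of $\C$.
\item[(b)] The functor $\rho^{\ra}$ is faithful if and only if $\M$ is simple. In that case $\M$ is Frobenius and the dual $\C_\M^*$ is a tensor category.
\item[(c)] If $\M$ is exact and indecomposable, then it is simple. The converse holds if the action has subexponential growth \textup{(}Definition~\ref{def:growth}\textup{)}.
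\end{itemize}
\end{theorem}

The growth condition involves only tensor powers of semisimple objects. It holds for every $\M$ if $\C$ is finite or pointed. One would like to have the converse in (c) with no condition at all. Our second theorem shows that this is false, even when $\C$ is semisimple and symmetric. It also shows that the Frobenius property is the only restriction on the underlying abelian category.

\begin{theorem}\label{thm:realize}
Let $\M$ be a non-zero Frobenius finite abelian category.
\begin{itemize}
\item[(a)] If $k$ has characteristic zero and $\M$ is not semisimple, then $\Rep(\mathrm{SL}_2)$ acts on $\M$ so that $\rho^{\ra}$ is faithful but not exact.
\item[(b)] If $k$ is uncountable, then some tensor category acts on $\M$ so that $\rho^{\ra}$ is both faithful and exact.
\end{itemize}
\end{theorem}

The closest earlier results are the following.
\begin{enumerate}
\item Coulembier, Stroi\'nski and Zorman \cite[Theorem 7.1]{CSZ25} proved that an algebra in a finite tensor category is exact if and only if it is a finite product of simple algebras, as conjectured by Etingof and Ostrik. For finite $\C$, Theorem~\ref{thm:main} follows from their theorem together with \cite{EO04a,Shi20}. We do not use their theorem in our proofs.
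\item Skryabin \cite{Skr07,Skr11} treated module algebras over a Hopf algebra $H$. He showed that an $H$-semiprime artinian algebra is quasi-Frobenius, and that its equivariant modules are projective if $H$ has subexponential growth. These results are the model for parts (b) and (c). Our setting has no fiber functor and no dimension function. For finite-dimensional module algebras we also weaken the growth hypothesis (Corollary~\ref{cor:hopf}).
\item Kildetoft, Mackaay, Mazorchuk and Zimmermann \cite{KMMZ19} proved a projectivity theorem for simple transitive $2$-representations of fiat $2$-categories, which have finitely many indecomposable $1$-morphisms. The idea behind Lemma~\ref{lem:PF}, to compare projective covers along a Perron--Frobenius eigenvector, comes from the methods of \cite{Skr07,KMMZ19,CSZ25}. Here we apply it to one object at a time.
\end{enumerate}

\subsection*{Organization of this paper}

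Section~\ref{sec:prelim} fixes notation and constructs $\rho^{\ra}$. In Section~\ref{sec:faithful}, we give a projectivity criterion and deduce part (b) of Theorem~\ref{thm:main} (Theorems~\ref{thm:faithful} and~\ref{thm:dual}).

In Section~\ref{sec:exact}, we prove part (a) and the first half of part (c) (Theorem~\ref{thm:exact} and Proposition~\ref{prop:summand}). We also extend the formula $\HH^\bullet(\M)\cong\Ext^\bullet(\one,A_\M)$ to arbitrary tensor categories.

In Section~\ref{sec:growth}, we assume subexponential growth and show that each simple object of $\M$ generates a simple exact module category (Theorem~\ref{thm:growth}). This completes part (c). Section~\ref{sec:examples} contains the two constructions which prove Theorem~\ref{thm:realize}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite abelian categories}

All categories and functors are linear over the algebraically closed field $k$. Its characteristic is arbitrary unless stated otherwise. We write $\ell(N)$ for the length of an object $N$.

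Let $\M\approx\lmod{A}$ be a finite abelian category, where $A$ is a finite-dimensional algebra. We write $\Gr(\M)$ for its Grothendieck group, and $P(N)$ and $I(N)$ for the projective cover and the injective hull of $N$. A morphism is \emph{stably zero} if it factors through a projective object. A full subcategory is \emph{topologizing} if it is closed under finite direct sums and subquotients. These are the subcategories $\lmod{(A/J)}$ for the ideals $J$ of $A$.

An object $N$ is \emph{faithful} if it lies in no proper topologizing full subcategory, that is, if it is a faithful $A$-module. Every projective object then embeds in a finite direct sum of copies of $N$. In particular, every simple object is a composition factor of $N$. If $\M$ is Frobenius, then every indecomposable projective object is a direct summand of $N$.

The Eilenberg--Watts theorem identifies $\Rex(\M)$ with the category of finite-dimensional $A$-bimodules. The bimodule $N\otimes_kM^*$ corresponds to the functor
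\[
 E_{M,N}=\Hom_\M(-,M)^*\otimes_kN\qquad(M,N\in\M),
\]
which is contravariant in $M$ and covariant in $N$. We use the following standard consequences.
\begin{itemize}
\item[(E1)] A sequence in $\Rex(\M)$ is exact if and only if it is exact at every projective object. The epimorphisms are the objectwise epimorphisms.
\item[(E2)] The simple objects of $\Rex(\M)$ are the $E_{L,L'}$ with $L,L'$ simple. For each simple $L$, there is an epimorphism $\id_\M\to E_{L,L}$.
\item[(E3)] The projective objects of $\Rex(\M)$ are the finite direct sums of functors $E_{I,P}$ with $I$ injective and $P$ projective. Their values are projective. A projective generator sends non-zero objects to faithful objects. If $\M$ is Frobenius, then so is $\Rex(\M)$.
\item[(E4)] For $F,G\in\Rex(\M)$, we have $F\circ E_{M,N}\circ G\cong E_{G^{\ra}(M),F(N)}$, where $G^{\ra}$ is right adjoint to $G$.
\end{itemize}

\subsection{Tensor categories and their modules}

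A \emph{tensor category} \cite{EGNO15} is an essentially small abelian rigid monoidal category with finite-dimensional Hom spaces, objects of finite length, and $\mathrm{End}(\one)=k$. Its unit object is simple. We do not assume that it has non-zero projective objects, or finitely many simple objects. The left dual $X^*$ comes with $\ev_X:X^*\otimes X\to\one$ and $\coev_X:\one\to X\otimes X^*$. The right dual is written ${}^*X$.

Until the end of Section~\ref{sec:growth}, $\C$ is a tensor category and $\M\ne0$ is a \emph{finite left $\C$-module category}. This means that $\M$ is finite abelian and that the action is right exact in each variable. There are adjunctions
\[
 \rho(X^*)\dashv\rho(X)\dashv\rho({}^*X).
\]
Hence $\rho(X)$ is exact and preserves projective objects and injective objects. By (E1), (E3) and (E4), composition with $\rho(X)$ on either side is an exact endofunctor of $\Rex(\M)$ which preserves projective objects.

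The space $\Hom_\M(M,X\otimes N)\cong\Hom_\M(X^*\otimes M,N)$ is left exact in $X$. Thus the action is exact in $X$ as well, and $\rho$ is exact. If $X$ and $N$ are non-zero, then so is $X\otimes N$, because $\ev_X\otimes\id_N$ is an epimorphism.

Following \cite{Shi20}, a \emph{module full subcategory} is a topologizing full subcategory stable under the action. It is again a finite $\C$-module category. For $N\in\M$, the subquotients of the objects $X\otimes N$ ($X\in\C$) form the smallest module full subcategory containing $N$. We denote it by $\C N$. We have $\C N=\M$ if and only if $X\otimes N$ is faithful for some $X$.

\subsection{The adjoint of the action functor}

We identify $\Ind(\C)$ with the category of left exact functors from $\C^{\mathrm{op}}$ to vector spaces, and we embed $\C$ in it by the Yoneda functor. We recall three facts about this abelian category; see \cite[Chapter II]{Gab62}. Limits are computed objectwise. Exact functors are injective objects, since the objects of $\C$ are noetherian. Finally, a morphism $U\to V$ is an epimorphism if and only if the following holds:
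\begin{equation}\label{eq:epi}
 \parbox{0.8\textwidth}{For all $X\in\C$ and $v:X\to V$, there is an epimorphism $e:X'\to X$ in $\C$ such that $v\circ e$ lifts to $U$.}
\end{equation}
We define ind-objects by
\[
 \iHom(M,N)=\Hom_\M(-\otimes M,N)\quad\text{and}\quad\rho^{\ra}(F)=\Nat(\rho(-),F).
\]
They are left exact in $N$ and in $F$, respectively, and $\Hom(X,\rho^{\ra}(F))=\Nat(\rho(X),F)$. Since $\Nat(\rho(X),F)=\int_M\Hom_\M(X\otimes M,F(M))$, formula \eqref{eq:end} holds in $\Ind(\C)$. If $\C$ is finite, then these objects lie in $\C$ and are those of \cite{Shi20}.

\section{Faithfulness of the adjoint}\label{sec:faithful}

\subsection{A projectivity criterion}

Let $X\in\C$. An \emph{$X$-family} is a list $B_1,\dots,B_m$ of objects of $\M$ together with isomorphisms
\[
 X\otimes B_i\cong\bigoplus_{j=1}^mB_j^{\oplus n_{ij}},\qquad\text{where all }n_{ij}>0.
\]
Its \emph{eigenvalue} is the Perron--Frobenius eigenvalue $\lambda$ of $(n_{ij})$. There are numbers $v_i>0$ with $\sum_iv_in_{ij}=\lambda v_j$. For any real function $\phi$ on isomorphism classes which is additive on direct sums, we then have
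\begin{equation}\label{eq:eigen}
 \sum_iv_i\,\phi(X\otimes B_i)=\lambda\sum_iv_i\,\phi(B_i).
\end{equation}

\begin{lemma}\label{lem:PF}
Suppose that ${}^*X\otimes L$ is faithful for some simple $L\in\M$. Let $d\in\mathbb{R}$, and let $\delta:\Gr(\M)\to\mathbb{R}$ be a homomorphism which is positive on non-zero projective objects and satisfies $\delta(X\otimes N)=d\,\delta(N)$ for all $N$. Then every $X$-family with eigenvalue $\lambda\ge d$ consists of projective objects.
\end{lemma}

\begin{proof}
Set $\pi(N)=\delta(P(N))$. The morphism $X\otimes P(N)\to X\otimes N$ is an epimorphism from a projective object. Hence $X\otimes P(N)\cong P(X\otimes N)\oplus Q$ with $Q$ projective, and
\begin{equation}\label{eq:pi}
 \pi(X\otimes N)=d\,\pi(N)-\delta(Q)\le d\,\pi(N).
\end{equation}
Suppose that equality holds. Then $Q=0$, so every morphism $X\otimes P(N)\to L$ factors through $X\otimes N$. By adjunction, every morphism $P(N)\to{}^*X\otimes L$ factors through $N$. Since $P(N)$ embeds in a direct sum of copies of ${}^*X\otimes L$, the cover $P(N)\to N$ is monic. Thus $N$ is projective.

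Now apply \eqref{eq:eigen} to $\phi=\pi$. Since $\lambda\ge d$ and all $v_i$ are positive, equality holds in \eqref{eq:pi} for every $N=B_i$.
\end{proof}

\subsection{Simple module categories}

We call $X\in\C$ \emph{ample} if $X\otimes L$, $X^*\otimes L$ and ${}^*X\otimes L$ are faithful for every simple $L\in\M$.

\begin{lemma}\label{lem:ample}
Suppose that $\M$ is simple. Then an ample object exists. If $X$ is ample, then every $X$-family consists of projective objects.
\end{lemma}

\begin{proof}
For each of the finitely many simple objects $L$, we have $\C L=\M$. We may therefore choose $X_L$ such that $X_L\otimes L$ is faithful. If $X_0=\bigoplus_LX_L$, then $X_0\oplus X_0^*\oplus{}^*X_0$ is ample.

Let $X$ be ample. The matrix of multiplicities $[X\otimes L:L']$ has positive entries. The Perron--Frobenius theorem gives $d>0$ and a homomorphism $\delta:\Gr(\M)\to\mathbb{R}$, positive on all simple objects, such that $\delta(X\otimes N)=d\,\delta(N)$. Consider an $X$-family whose members are not all zero. Equation \eqref{eq:eigen} with $\phi=\delta$ shows that its eigenvalue is $d$, so Lemma~\ref{lem:PF} applies.
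\end{proof}

\begin{theorem}\label{thm:faithful}
The following assertions are equivalent:
\begin{enumerate}
\item $\rho^{\ra}$ is faithful.
\item For some $X\in\C$, the functor $\rho(X)$ has a projective generator of $\Rex(\M)$ as a direct summand.
\item $\M$ is simple.
\end{enumerate}
If they hold, then $\M$ is Frobenius.
\end{theorem}

\begin{proof}
Assertion (1) says that the objects $\rho(X)$ form a generating family of $\Rex(\M)$. This family is closed under direct sums, and objects of $\Rex(\M)$ have finite length. So (1) means that every object is a quotient of some $\rho(X)$, which is equivalent to (2). If (2) holds, then $X\otimes N$ is faithful for all $N\ne0$ by (E3). This gives (3).

Assume (3), and let $X$ be ample. Let $L_1,\dots,L_m$ be the simple objects of $\M$. The object $X\otimes I(L_i)$ is injective, and the multiplicity of $I(L_j)$ in it is
\[
 \dim\Hom_\M(L_j,X\otimes I(L_i))=[X^*\otimes L_j:L_i]>0.
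\]
Thus the $I(L_i)$ form an $X$-family, and they are projective by Lemma~\ref{lem:ample}. There are exactly $m$ indecomposable projective objects, so $\M$ is Frobenius.

Fix a simple object $L$. By (E2) and (E4), there is an epimorphism
\[
 \rho(X\otimes X)=\rho(X)\circ\id_\M\circ\rho(X)\longrightarrow E_{{}^*X\otimes L,\,X\otimes L}.
\]
Both ${}^*X\otimes L$ and $X\otimes L$ are faithful. As $\M$ is Frobenius, each of them has every indecomposable projective, equivalently injective, object as a direct summand. By (E3), the target has a projective generator of $\Rex(\M)$ as a direct summand. This summand splits off from $\rho(X\otimes X)$, which proves (2).
\end{proof}

\begin{remark}
Only direct sums and duals in $\C$ have been used. Theorem~\ref{thm:faithful} therefore holds for every essentially small additive rigid monoidal category acting on $\M$, provided that $\rho^{\ra}(F)=\Nat(\rho(-),F)$ is read as a presheaf.
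\end{remark}

\subsection{The dual category}

Let $\C_\M^*$ be the category of right exact $\C$-module endofunctors of $\M$, with reversed composition as its tensor product. An adjoint of a module functor is a module functor, and the unit and the counit are morphisms of module functors; see \cite[Subsection 2.3]{Shi20}.

\begin{theorem}\label{thm:dual}
If $\M$ is simple, then every object of $\C_\M^*$ is an exact functor, and $\C_\M^*$ is a tensor category.
\end{theorem}

\begin{proof}
Let $X$ be ample, and let $F\in\C_\M^*$. The multiplicity of $P(L_j)$ in $X\otimes P(L_i)$ is $[{}^*X\otimes L_j:L_i]>0$. Hence the $P(L_i)$ form an $X$-family, and so do the $F(P(L_i))$. By Lemma~\ref{lem:ample}, $F$ preserves projective objects. Therefore $F^{\ra}$ is exact and belongs to $\C_\M^*$. By the same argument, $F^{\ra}$ preserves projective objects. These are the injective objects, so $F$ is exact. In particular $F$ has a left adjoint, which belongs to $\C_\M^*$. Thus $\C_\M^*$ is rigid.

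Composition with $\rho(Y)$ on either side is exact for all $Y\in\C$. So kernels and cokernels, taken in $\Rex(\M)$, of morphisms of module functors are module functors. It follows that $\C_\M^*$ is abelian, with finite-dimensional Hom spaces and objects of finite length. Finally, let $z$ be an endomorphism of the module functor $\id_\M$. It acts on $L_1$ by a scalar $c$. The objects $N$ with $z_N=c\,\id_N$ form a non-zero module full subcategory, so $z=c\,\id$.
\end{proof}

\section{Exactness of the adjoint}\label{sec:exact}

\subsection{Stably zero morphisms}

We need a form of the ghost lemma.

\begin{lemma}\label{lem:ghost}
Let $T$ be an exact endofunctor of a finite abelian category which preserves projective objects, and let $\eta:T\to\id$ be a natural transformation. Define $\eta^{(n)}:T^n\to\id$ by $\eta^{(0)}=\id$ and $\eta^{(n)}_N=\eta_N\circ T(\eta^{(n-1)}_N)$. If $\eta_L$ is stably zero for all simple $L$, then $\eta^{(n)}_N$ is stably zero whenever $\ell(N)\le n$.
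\end{lemma}

\begin{proof}
We use induction on $n$, and we may assume that $N\ne0$. Choose a simple subobject $L$, with quotient map $q:N\to N'=N/L$. Let $x\in\Ext^1(N,K)$ be the class of the sequence $0\to K\to P(N)\to N\to0$. The class $\eta_N^*x$ restricts to zero on $T(L)$, since $\eta_L$ is stably zero. Hence $\eta_N^*x=T(q)^*y$ for some $y\in\Ext^1(T(N'),K)$. By naturality,
\[
 (\eta^{(n)}_N)^*x=T(q\circ\eta^{(n-1)}_N)^*y=T^n(q)^*\,T(\eta^{(n-1)}_{N'})^*y.
\]
The morphism $T(\eta^{(n-1)}_{N'})$ is stably zero by induction, so this class vanishes. Thus $\eta_N^{(n)}$ lifts to $P(N)$.
\end{proof}

Let $\eps:Z\to\one$ be an epimorphism in $\C$. We say that $\eps$ \emph{annihilates} $N\in\M$ if $\eps\otimes\id_N:Z\otimes N\to N$ is stably zero. We denote by
\[
 \eps^\sharp_N:N\to{}^*Z\otimes N
\]
the morphism corresponding to $\eps\otimes\id_N$ under the adjunction. For $f:K\to N$, the morphism $\eps_N^\sharp\circ f$ corresponds to $f\circ(\eps\otimes\id_K)$. Since $\eps\otimes\id_K$ is epic, $\eps^\sharp_N$ is monic. If $\eps\otimes\id_N$ factors through a projective object $P$, then $\eps_N^\sharp$ factors through the projective object ${}^*Z\otimes P$.

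\subsection{The criterion for exactness}

\begin{theorem}\label{thm:exact}
The following assertions are equivalent:
\begin{enumerate}
\item $\rho^{\ra}$ is exact.
\item $\M$ is exact.
\item Each simple object of $\M$ is annihilated by some epimorphism onto $\one$.
\item $\rho(\eps)$ is stably zero in $\Rex(\M)$ for some epimorphism $\eps:Z\to\one$.
\item $\rho(f)$ is stably zero in $\Rex(\M)$ for some non-zero morphism $f$ of $\C$.
\end{enumerate}
If they hold, then $\M$ is Frobenius.
\end{theorem}

\begin{proof}
Clearly (4) implies (5). Conversely, for a non-zero $f:X\to Y$, the morphism
\begin{equation}\label{eq:epsf}
 \eps_f=\ev_Y\circ(\id_{Y^*}\otimes f):Y^*\otimes X\to\one
\end{equation}
is non-zero, hence epic. If $\rho(f)$ is stably zero, then so is $\rho(\eps_f)$.

Assume (1). Choose an epimorphism $\Pi\to\id_\M$ with $\Pi$ projective. The identity of $\id_\M$ is a morphism $\one\to\rho^{\ra}(\id_\M)$. Applying \eqref{eq:epi} to it and to the epimorphism $\rho^{\ra}(\Pi)\to\rho^{\ra}(\id_\M)$, we obtain (4). The same argument for $\iHom(L,P(L))\to\iHom(L,L)$ shows that (2) implies (3).

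Assume (4), so that $\rho(\eps)$ factors through a projective object $\Pi$. For $X\in\C$, consider the epimorphism $e=\eps\otimes\id_X$. Then $\rho(e)$ factors through the projective object $\Pi\circ\rho(X)$. Hence, for each $v:\rho(X)\to F'$, the composite $v\circ\rho(e)$ lifts along any epimorphism $F\to F'$. By \eqref{eq:epi}, this proves (1). Likewise $e\otimes\id_M$ factors through the projective object $\Pi(X\otimes M)$, which proves (2).

It remains to deduce (4) and the Frobenius property from (3). Let $\eps:Z\to\one$ be the tensor product of epimorphisms annihilating the various simple objects. It factors through each of them, so it annihilates all simple objects. By Lemma~\ref{lem:ghost} for $T=\rho(Z)$, an injective object $I$ is annihilated by some $\eps^{\otimes n}$. The monomorphism $(\eps^{\otimes n})^\sharp_I$ splits and is stably zero, so $I$ is projective. Thus $\M$ is Frobenius.

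Next we apply Lemma~\ref{lem:ghost} to $\Rex(\M)$. We take $T(F)=\rho(Z)\circ F\circ\rho(Z)$, with $\eta$ induced by $\rho(\eps)$ on both sides. By (E4), the component of $\eta$ at a simple object $E_{L,L'}$ is the morphism
\[
 E_{{}^*Z\otimes L,\,Z\otimes L'}\longrightarrow E_{L,L'}
\]
induced by $\eps_L^\sharp$ and $\eps\otimes\id_{L'}$. As $\M$ is Frobenius, the former factors through an injective object $I$. The latter factors through a projective object $P$. So this component factors through the projective object $E_{I,P}$. The lemma shows that $\eta^{(n)}_{\id_\M}=\rho(\eps^{\otimes2n})$ is stably zero for large $n$, which is (4).
\end{proof}

\begin{remark}\label{rem:EO}
Suppose that $\C$ has enough projective objects. If (4) holds and $P\in\C$ is projective, then $\eps\otimes\id_P$ splits. Hence $P\otimes N$ is projective for all $N\in\M$. Conversely, this property implies (3), by taking an epimorphism $P\to\one$. Our notion of exactness therefore agrees with that of \cite{EO04a}. In particular, if $\C$ is semisimple, then $\M$ is exact if and only if it is semisimple.
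\end{remark}

\begin{proposition}\label{prop:summand}
If $\M$ is exact, then it is a direct sum of simple module categories. In particular, an indecomposable exact module category is simple.
\end{proposition}

\begin{proof}
It suffices to show that every module full subcategory $\cS$ is a direct summand of $\M$ as a module category. Let $L\in\cS$ be simple, and let $\eps:Z\to\one$ annihilate $L$. Then $\eps\otimes\id_L$ lifts to a morphism $Z\otimes L\to P(L)$, which must be epic. Since $\M$ is Frobenius, $\eps_L^\sharp$ factors through an injective object. So it extends to a morphism $I(L)\to{}^*Z\otimes L$, which must be monic. Thus $P(L)$ and $I(L)$ belong to $\cS$.

It follows that $\Ext^1(L,L')=0=\Ext^1(L',L)$ for every simple $L'\notin\cS$. It also follows that $\cS$ contains each object whose composition factors are in $\cS$. Hence $\M=\cS\oplus\cS'$, where $\cS'$ consists of the objects with no composition factor in $\cS$. For $N\in\cS$ and $N'\in\cS'$, we have
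\[
 \Hom_\M(X\otimes N',N)\cong\Hom_\M(N',{}^*X\otimes N)=0.
\]
So $\cS'$ is stable under the action.
\end{proof}

\subsection{Hochschild cohomology}

We set $\HH^\bullet(\M)=\Ext^\bullet_{\Rex(\M)}(\id_\M,\id_\M)$ and $A_\M=\rho^{\ra}(\id_\M)$. For finite $\C$, the next statement is proved in \cite[Section 7]{Shi20}.

\begin{corollary}\label{cor:HH}
If $\M$ is exact, then
\[
 \Ext^\bullet_{\Rex(\M)}(\rho(X),F)\cong\Ext^\bullet_{\Ind(\C)}(X,\rho^{\ra}(F))
\]
for $X\in\C$ and $F\in\Rex(\M)$. In particular, $\HH^\bullet(\M)\cong\Ext^\bullet_{\Ind(\C)}(\one,A_\M)$.
\end{corollary}

\begin{proof}
If $J\in\Rex(\M)$ is injective, then $\rho^{\ra}(J)=\Nat(\rho(-),J)$ is an exact functor, hence an injective ind-object. So the exact functor $\rho^{\ra}$ carries an injective resolution of $F$ to one of $\rho^{\ra}(F)$. Now apply $\Hom(X,-)$ and use the adjunction.
\end{proof}

\section{Actions of subexponential growth}\label{sec:growth}

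\subsection{The growth condition}

For $Y\in\C$, we set
\[
 |Y|=\max\{\ell(Y\otimes L)\mid L\in\M\text{ is simple}\}.
\]
Let $\langle Y\rangle$ be the smallest topologizing full subcategory of $\C$ containing $Y$. It is a finite abelian category. Indeed, as an abelian category $\C$ consists of the finite-dimensional comodules over a coalgebra \cite[Theorem 1.9.15]{EGNO15}, and $\langle Y\rangle$ consists of those over the coefficient coalgebra of $Y$. Let $P_Y$ be the direct sum of the indecomposable projective objects of $\langle Y\rangle$, each taken once. Every composition factor of $Y$ is a quotient of $P_Y$. Hence
\begin{equation}\label{eq:PY}
 \dim\Hom_\C(P_Y,Y)=\ell(Y)\quad\text{and}\quad\ell(Y\otimes N)\le|P_Y|\,\ell(Y)\,\ell(N).
\end{equation}

\begin{definition}\label{def:growth}
For a non-zero $W\in\C$, let $g_W(n)$ be the maximum of $|P_Y|$ over the indecomposable direct summands $Y$ of $W^{\otimes n}$. The action has \emph{subexponential growth} if $\lim_{n\to\infty}g_W(n)^{1/n}=1$ for every non-zero semisimple $W\in\C$.
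\end{definition}

The condition is inherited when we pass to a tensor subcategory of $\C$, or to a non-zero module full subcategory of $\M$.

\begin{example}\label{ex:growth}
If $\C$ is finite, then every $P_Y$ is a quotient of a fixed projective generator, so $g_W$ is bounded. More generally, this holds if every semisimple object lies in a finite tensor subcategory. If $\C$ is pointed, that is, if all its simple objects are invertible, then $g_W(n)=1$ for semisimple $W$. In these cases every action has subexponential growth.
\end{example}

\subsection{The module category generated by a simple object}

\begin{lemma}\label{lem:generated}
If the action has subexponential growth, then $\C L$ is a simple module category for every simple $L\in\M$.
\end{lemma}

\begin{proof}
We may assume that $\M=\C L$. Let $X\ne0$, and let $W$ be the direct sum of its composition factors. For $N\ne0$, exactness of the action and \eqref{eq:PY} give
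\[
 \ell(W^{\otimes n})\le\ell(X^{\otimes n}\otimes N)\le g_W(n)\,\ell(W^{\otimes n})\,\ell(N).
\]
Thus the number $r(X)=\limsup_n\ell(X^{\otimes n}\otimes N)^{1/n}$ does not depend on $N\ne0$.

Let $\Sigma$ be the set of simple objects $L'$, up to isomorphism, with $\C L'=\M$. If a simple object $L'$ is not in $\Sigma$, then no composition factor of any $X\otimes L'$ is in $\Sigma$. Let $\cS$ be a minimal non-zero module full subcategory. It is simple, so it suffices to show that it contains a member of $\Sigma$. By taking a direct sum, we find $X\in\C$ such that:
\begin{itemize}
\item $X\otimes L'$ is faithful for all $L'\in\Sigma$;
\item ${}^*X\otimes L$ is faithful;
\item $X$ is ample for the module category $\cS$.
\end{itemize}
We apply the Perron--Frobenius theorem to the positive matrix $([X\otimes L':L''])_{L',L''\in\Sigma}$. This gives $d>0$ and a homomorphism $\delta:\Gr(\M)\to\mathbb{R}$, positive on $\Sigma$ and zero on the other simple objects, such that $\delta(X\otimes N)=d\,\delta(N)$ for all $N$. Since $\delta$ is bounded by a multiple of $\ell$, we have $d\le r(X)$.

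We claim that $\delta(P)>0$ for every non-zero projective $P\in\M$. Indeed, $P$ embeds in a direct sum of copies of $X\otimes L$. A simple subobject $L'$ of $P$ therefore satisfies $\Hom_\M(X^*\otimes L',L)\ne0$. Hence $L\in\C L'$, and so $L'\in\Sigma$.

Let $B_1,\dots,B_m$ be the indecomposable projective objects of $\cS$. They form an $X$-family, as in the proof of Theorem~\ref{thm:dual}. If $\lambda$ is its eigenvalue, then iterating \eqref{eq:eigen} gives
\[
 \sum_iv_i\,\ell(X^{\otimes n}\otimes B_i)=\lambda^n\sum_iv_i\,\ell(B_i).
\]
So $\lambda=r(X)\ge d$. By Lemma~\ref{lem:PF}, $B_1$ is projective in $\M$. By the claim, it has a composition factor in $\Sigma$.
\end{proof}

\subsection{Exactness of simple module categories}

Let $\C_0$ be the full subcategory of subquotients of tensor powers of semisimple objects of $\C$. It is closed under direct sums, subquotients, tensor products and duals, so it is a tensor subcategory. We first treat the case $\C=\C_0$.

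\begin{lemma}\label{lem:count}
Suppose that $\C=\C_0$, that $\M$ is simple, and that the action has subexponential growth. Then $\M$ is exact.
\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{thm:exact}, some simple $L\in\M$ is annihilated by no epimorphism onto $\one$. In view of \eqref{eq:epsf}, the morphism $f\otimes\id_L$ is then not stably zero for any non-zero morphism $f$ of $\C$.

For $N\in\M$, write $N=N^\circ\oplus Q$, where $Q$ is projective and $N^\circ$ has no non-zero projective summand. By the Krull--Schmidt theorem, $\ell(N^\circ)$ is additive on direct sums. For each $Y\in\C$, the linear map
\[
 \Hom_\C(P_Y,Y)\longrightarrow\Hom_\M(P_Y\otimes L,(Y\otimes L)^\circ)
\]
induced by $f\mapsto f\otimes\id_L$ is injective. Its target has dimension at most $|P_Y|\,\ell((Y\otimes L)^\circ)$. By \eqref{eq:PY}, we obtain
\[
 \ell(Y\otimes L)\le|P_Y|\,\ell(Y)\le|P_Y|^2\,\ell((Y\otimes L)^\circ).
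\]
Summing over the indecomposable summands of $W^{\otimes n}$, we get
\begin{equation}\label{eq:core}
 \ell(W^{\otimes n}\otimes L)\le g_W(n)^2\,\ell((W^{\otimes n}\otimes L)^\circ)
\end{equation}
for all non-zero $W$ and all $n$.

By Theorem~\ref{thm:faithful} and the assumption $\C=\C_0$, there are a semisimple $W$ and $m\ge1$ such that $\rho(W^{\otimes m})$ has a projective generator $\Pi$ as a subquotient. Set $X=W^{\otimes m}$. Since $\Rex(\M)$ is Frobenius, $\rho(X)\cong\Pi\oplus R$ for some $R$. The functor $R$ is exact and preserves projective objects, and $\Pi$ has projective values. By induction on $n$, the object $X^{\otimes n}\otimes L$ is the direct sum of $R^n(L)$ and a projective object.

By (E3), the matrix of $\rho(X)$ on $\Gr(\M)$ has positive entries. Choose $d>0$ and $\delta:\Gr(\M)\to\mathbb{R}$, positive on all simple objects, with $\delta(X\otimes N)=d\,\delta(N)$. Since $\Pi(L')\ne0$ for every simple $L'$, there is $0<\gamma<d$ with $\delta(R(N))\le\gamma\,\delta(N)$ for all $N$. The functions $\delta$ and $\ell$ are bounded by multiples of each other. So \eqref{eq:core} yields a constant $c$ such that
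\[
 d^n\le c\,g_W(mn)^2\,\gamma^n
\]
for all $n$. This contradicts subexponential growth.
\end{proof}

\begin{theorem}\label{thm:growth}
Suppose that the action has subexponential growth. Then $\C L$ is simple and exact for every simple $L\in\M$. In particular, $\rho^{\ra}$ is faithful if and only if $\M$ is exact and indecomposable.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:generated}, it suffices for the first assertion to show that $\M$ is exact if it is simple. Assume that $\M$ is simple, and let $L$ be any simple object, with projective cover $p:P(L)\to L$. We construct an epimorphism annihilating $L$.

By Lemmas~\ref{lem:generated} and~\ref{lem:count}, the category $\M_0=\C_0L$ is a simple exact $\C_0$-module category. So there is an epimorphism $\eps:Z\to\one$ in $\C_0$ such that $\eps\otimes\id_L$ factors through a projective object of $\M_0$.

By Theorem~\ref{thm:faithful}, there are $Y\in\C$ and $u:Y\otimes L\to P(L)$ with $p\circ u\ne0$. We choose them with $\ell(Y)$ minimal. Let $e:Y\to S$ be a simple quotient. By minimality, $p\circ u$ vanishes on $\ker(e)\otimes L$. Therefore
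\[
 p\circ u=v\circ(e\otimes\id_L)
\]
for some non-zero $v:S\otimes L\to L$. Since $S\in\C_0$, the morphism $v$ is an epimorphism in $\M_0$. Hence $\eps\otimes\id_L=v\circ w$ for some $w:Z\otimes L\to S\otimes L$.

Let $\eps':Z'\to\one$ be the pullback of the epimorphism $e\otimes\id_{S^*}$ along $\coev_S$, and let $j:Z'\to Y\otimes S^*$ be the other projection. Set $t=(\id_Y\otimes\ev_S)\circ(j\otimes\id_S)$. The zigzag identity gives $e\circ t=\eps'\otimes\id_S$. We now compute
\begin{align*}
 \eps'\otimes\eps\otimes\id_L
 &=v\circ(\eps'\otimes\id_{S\otimes L})\circ(\id_{Z'}\otimes w)\\
 &=p\circ u\circ(t\otimes\id_L)\circ(\id_{Z'}\otimes w).
\end{align*}
Thus the epimorphism $\eps'\otimes\eps$ annihilates $L$ in $\M$. By Theorem~\ref{thm:exact}, $\M$ is exact. The last assertion follows from Theorem~\ref{thm:faithful} and Proposition~\ref{prop:summand}.
\end{proof}

\begin{remark}
We do not know whether $|P_Y|$ can be replaced in Definition~\ref{def:growth} by the maximum of $|S|$ over the composition factors $S$ of $Y$. The two conditions agree if tensor products of semisimple objects of $\C$ are semisimple.
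\end{remark}

\subsection{Applications}

\begin{corollary}\label{cor:wedderburn}
Suppose that the action has subexponential growth.
\begin{itemize}
\item[(a)] $\M$ is exact if and only if no proper module full subcategory contains all simple objects of $\M$.
\item[(b)] If $\C$ is semisimple, then the action preserves semisimple objects of $\M$.
\end{itemize}
\end{corollary}

\begin{proof}
The `only if' part of (a) follows from Proposition~\ref{prop:summand}. For the converse, let $\M_1,\dots,\M_s$ be the distinct subcategories $\C L$ with $L$ simple. They are simple and exact by Theorem~\ref{thm:growth}, so no two of them share a simple object. Hence $\M_1\oplus\dots\oplus\M_s$ is a module full subcategory containing all simple objects. If it equals $\M$, then condition (3) of Theorem~\ref{thm:exact} holds. Part (b) follows because each $\C L$ is semisimple by Remark~\ref{rem:EO}.
\end{proof}

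When $H$ itself has subexponential growth, the next result is due to Skryabin \cite{Skr11}, who allows $A$ to be artinian.

\begin{corollary}\label{cor:hopf}
Let $H$ be a Hopf algebra with bijective antipode. Suppose that $H$ is pointed, or that $\lim_n(\dim D^n)^{1/n}=1$ for every non-zero finite-dimensional cosemisimple subcoalgebra $D$ of $H$. Let $A$ be a finite-dimensional left $H$-module algebra with no non-zero nilpotent $H$-stable ideal. Then every left module over the smash product $A\#H$ is projective over $A$.
\end{corollary}

\begin{proof}
Let $\C$ be the tensor category of finite-dimensional right $H^{\mathrm{op}}$-comodules. It acts on $\lmod{A}$, where $V\otimes N$ is an $A$-module by
\[
 a(v\otimes n)=v_{(0)}\otimes(v_{(1)}\cdot a)n.
\]
The module full subcategories correspond to the $H$-stable ideals. If a semisimple comodule $W$ has coefficient coalgebra $D$, then $\dim P_Y\le\dim D^n$ for every summand $Y$ of $W^{\otimes n}$. Thus $g_W(n)\le\dim A\cdot\dim D^n$. Together with Example~\ref{ex:growth}, this shows that the action has subexponential growth. It is exact by Corollary~\ref{cor:wedderburn}.

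Choose an epimorphism $\eps:Z\to k$ such that the bimodule map $\eps\otimes\id_A$ factors through a projective bimodule $\Pi$. Choose $z\in Z$ with $\eps(z)=1$. For an $A\#H$-module $N$ of any dimension, $\eps\otimes\id_N$ factors through the projective $A$-module $\Pi\otimes_AN$. It also has the $A$-linear section $n\mapsto z_{(0)}\otimes z_{(1)}n$. Hence $N$ is projective.
\end{proof}

\section{Examples}\label{sec:examples}

We now prove Theorem~\ref{thm:realize}. Write $\M=\lmod{A}$ with $A$ basic and self-injective. Then $A$ is a Frobenius algebra. If $A=k$, then part (a) is vacuous and part (b) holds for the category of vector spaces. So we assume that $\dim A\ge2$. In this section, tensor products of vector spaces and bimodules are over $k$ unless marked otherwise.

\subsection{A self-dual bimodule}\label{subsec:selfdual}

There is a Frobenius form $\tau:A\to k$ with $\tau(1)=0$. To see this, start with any Frobenius form $\tau_0$. The non-units of $A$ form a finite union of hyperplanes, each of which is a non-zero ideal. The hyperplane $\ker\tau_0$ contains no non-zero ideal, so it is none of them. As $k$ is infinite, it contains a unit $u$. We set $\tau(a)=\tau_0(au)$.

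Choose bases $\{a_i\}$ and $\{b_i\}$ of $A$ with $\tau(b_ia_j)=\delta_{ij}$. For all $x\in A$, we have
\[
 x=\sum_ia_i\tau(b_ix)=\sum_i\tau(xa_i)b_i
 \quad\text{and}\quad
 \sum_ixa_i\otimes b_i=\sum_ia_i\otimes b_ix.
\]
Let $Y=A\otimes A$ be the free bimodule, so that $Y\otimes_AY=A\otimes A\otimes A$. We define bimodule maps $\beta:Y\otimes_AY\to A$ and $\alpha:A\to Y\otimes_AY$ by
\[
 \beta(x\otimes y\otimes z)=\tau(y)xz\quad\text{and}\quad\alpha(1)=\sum_ia_i\otimes1\otimes b_i.
\]
The two zigzag composites send $x\otimes y\in Y$ to $\sum_ix\otimes\tau(ya_i)b_i$ and to $\sum_ia_i\tau(b_ix)\otimes y$. Both are equal to $x\otimes y$, so $Y$ is its own left and right dual. Moreover, $\beta\circ\alpha=0$ because $\tau(1)=0$.

\subsection{Simple module categories which are not exact}

In characteristic zero, $\Rep(\mathrm{SL}_2)$ is the additive idempotent completion of the Temperley--Lieb category with loop value $-2$. It therefore has the following universal property; see \cite{EO04b}, where it is used to classify semisimple module categories. Let $X$ be an object of an additive, idempotent complete, $k$-linear monoidal category. Suppose that we are given morphisms $\one\to X\otimes X\to\one$ which satisfy both zigzag identities and whose composite is $-2$. Then there is a $k$-linear monoidal functor from $\Rep(\mathrm{SL}_2)$ sending the standard representation to $X$.

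\begin{proof}[Proof of Theorem~\ref{thm:realize}\,\textup{(a)}]
A symplectic form on $k^2$ makes the bimodule $k^2\otimes A$ self-dual with loop value $-2$. By Subsection~\ref{subsec:selfdual}, the same is true of
\[
 X=(k^2\otimes A)\oplus Y.
\]
We obtain an action of $\Rep(\mathrm{SL}_2)$ on $\M$ in which the standard representation acts by $X\otimes_A-$. The action is exact in the first variable because $\Rep(\mathrm{SL}_2)$ is semisimple. Since $Y$ is a projective generator of the category of bimodules, $\rho^{\ra}$ is faithful by Theorem~\ref{thm:faithful}. Since $\M$ is not semisimple, it is not exact by Remark~\ref{rem:EO}. By Theorem~\ref{thm:exact}, neither is $\rho^{\ra}$.
\end{proof}

In this example, $X\otimes_AL$ has $A$ as a direct summand for each simple module $L$. Thus both parts of Corollary~\ref{cor:wedderburn} also fail without the growth condition.

\subsection{Exact actions on Frobenius categories}

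We call a pair $(B,V)$ a \emph{framed bimodule} if $B$ is a finite-dimensional $A$-bimodule and $V\subset B$ is a subspace for which both action maps $V\otimes A\to B$ and $A\otimes V\to B$ are bijective. This is a variant of Sweedler's notion of a measuring. A morphism $(B,V)\to(B',V')$ is a bimodule map $f$ with $f(V)\subset V'$.

The action maps identify such an $f$ with $f|_V\otimes\id_A$ and with $\id_A\otimes f|_V$. Hence its kernel and cokernel are framed. So framed bimodules form an abelian category $\mathcal{D}$, and $(B,V)\mapsto V$ is exact and faithful. The category $\mathcal{D}$ is monoidal, with tensor product $(B\otimes_AB',V\otimes V')$ and simple unit object $(A,k1)$.

For $(B,V)\in\mathcal{D}$, let $B^\vee$ be the bimodule of right $A$-linear maps $B\to A$, and set
\[
 V^\vee=\{\varphi\in B^\vee\mid\varphi(V)\subset k1\}.
\]
The map $A\otimes V^\vee\to B^\vee$ is always bijective. If $(B^\vee,V^\vee)$ is framed, then the usual evaluation and coevaluation make it a left dual of $(B,V)$ in $\mathcal{D}$. Using left $A$-linear maps, we define the inverse construction $({}^\vee B,{}^\vee V)$. Let $\C\subset\mathcal{D}$ be the full subcategory of objects for which all iterates of these two constructions are framed.

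\begin{lemma}\label{lem:framed}
$\C$ is a tensor category, and it is closed under extensions in $\mathcal{D}$.
\end{lemma}

\begin{proof}
The category $\C$ contains the unit object and is closed under duals. It is closed under tensor products, since the isomorphism $(B\otimes_AB')^\vee\cong B'^\vee\otimes_AB^\vee$ and its analogue on the other side respect the subspaces.

Consider a short exact sequence in $\mathcal{D}$. It splits over $A$ on each side. Hence the maps $V^\vee\otimes A\to B^\vee$ for its three terms form a morphism of short exact sequences. Each of these maps has source and target of equal finite dimension. So the middle one is bijective if and only if the outer two are. The same holds for the other dual. By iteration, the middle term of the sequence lies in $\C$ if and only if the outer terms do. Thus $\C$ is closed under subquotients and extensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}\,\textup{(b)}]
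The category $\C$ acts on $\M$ by $(B,V)\otimes N=B\otimes_AN$, and the action is exact in each variable. We show that the free bimodule $Y$ underlies an object of $\C$.

Let $\Omega_0$ be the kernel of the multiplication $Y\to A$. Define $\Omega_{j+1}=\Omega_j^\vee$ for $j\ge0$, and $\Omega_{j-1}={}^\vee\Omega_j$ for $j\le0$. The bimodules $Y$ and $A$ are self-dual, and $A$ is projective and injective on each side. By induction, each $\Omega_j$ is therefore the kernel of a surjection $Y\to A$ or the cokernel of an injection $A\to Y$, and this map splits on each side. By the Krull--Schmidt theorem, $\Omega_j$ is free of rank $s=\dim A-1$ on each side.

Let $G_j$ be the Grassmannian of $s$-dimensional subspaces $V\subset\Omega_j$. Let $U_j$ and $U_j'$ be the subsets on which $V\otimes A\to\Omega_j$ and $A\otimes V\to\Omega_j$, respectively, are bijective. They are open and non-empty. The assignment $V\mapsto V^\vee$ is an isomorphism of varieties $U_j\to U'_{j+1}$, with inverse $V\mapsto{}^\vee V$. It identifies the irreducible varieties $G_j$ birationally.

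Consequently, for each $n$ there is a dense open set of $V\in G_0$ such that $(\Omega_0,V)$ and its first $n$ duals in both directions are framed. Since $k$ is uncountable, these countably many open sets have a common point $V$. Then $(\Omega_0,V)\in\C$.

The pair $Z=(Y,\,V\oplus k(1\otimes1))$ is framed by the five lemma, and it is an extension of the unit object by $(\Omega_0,V)$. So $Z\in\C$ by Lemma~\ref{lem:framed}. The functor $\rho(Z)$ is a projective generator of $\Rex(\M)$. By Theorem~\ref{thm:faithful}, $\rho^{\ra}$ is faithful. By Theorem~\ref{thm:exact} with $f=\id_Z$, it is exact.
\end{proof}

Combining this with Theorem~\ref{thm:main}, we obtain:

\begin{corollary}
Let $k$ be uncountable. A non-zero finite abelian category underlies an indecomposable exact module category over some tensor category if and only if it is Frobenius. In particular, Corollary~\ref{cor:HH} applies to the Hochschild cohomology of every finite-dimensional self-injective algebra.
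\end{corollary}

\end{document}
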